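\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lemma*}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathcal L^2}
\newcommand{\HH}{\mathcal H^1}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\Sl}{\mathcal S}
\newcommand{\I}{\mathcal I}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}

\title[Slip lines, uniqueness and non-uniqueness]{Slip lines, uniqueness and non-uniqueness in scalar Hencky plasticity}
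\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the relaxed Dirichlet problem, in a planar Lipschitz domain, for the integrand of perfect plasticity, which is quadratic in the unit disc and grows linearly outside it. Babadjian and Francfort proved uniqueness in simply connected $C^{1,1}$ domains when the set where the stress constraint is saturated is convex, and left open whether this hypothesis is needed. We show that it cannot be dropped: uniqueness fails in a disc for a datum with four jumps, and in a smooth simply connected domain for a smooth datum. We also identify the obstruction. The stress is always locally Lipschitz, its saturated characteristics cut the domain into cells, and two minimizers can differ only by constants on cells whose whole boundary is at yield. This extends the theorem of Babadjian and Francfort to all Lipschitz domains and gives criteria that involve only the data. In a convex domain, uniqueness holds for all data that are continuous off a given finite set if and only if that set carries no polygon of Jenkins--Serrin type. In particular it holds for all data with at most three discontinuities.
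\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper takes up the uniqueness question left open by Babadjian and Francfort in \cite{BF2}. As in that work, the setting is two-dimensional.

Let $\Om\subset\R^2$ be a bounded connected open set with Lipschitz boundary and let $w\in L^1(\pa\Om)$. We minimize over $BV(\Om)$ the functional
\begin{equation}\label{eq:I}
\I_w(u):=\int_\Om W(\nabla u)\,dx+|D^su|(\Om)+\int_{\pa\Om}|w-u|\,d\HH,
\end{equation}
where $W(\xi)=\frac12|\xi|^2$ for $|\xi|\le1$ and $W(\xi)=|\xi|-\frac12$ for $|\xi|>1$. This is the Dirichlet problem of anti-plane Hencky plasticity. The \emph{stress} $\sigma=DW(\nabla u)$ is the same for all minimizers. The question is whether the \emph{displacement} $u$ is unique as well.

Building on \cite{BF1}, Babadjian and Francfort \cite[Theorem 5.1 and Subsection 3.3]{BF2} prove that it is, when $\Om$ is simply connected and of class $C^{1,1}$, under the hypothesis
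\begin{equation}\tag{H}
\text{the saturation set }\Om_1:=\{x\in\Om:\ |\sigma(x)|=1\}\text{ is convex.}
\end{equation}
Under (H) they also show that $\sigma$ is continuous off at most two points. They leave open whether (H) can fail, and whether it is needed. Other uniqueness theorems for such integrands concern Lipschitz or uniformly continuous minimizers with a prescribed trace \cite{LM,L}. Attainment of the datum on positively curved boundaries is studied in \cite{M}.\footnote{That paper also refers to a 2025 work of Lledos on problems of plasticity type, which we have not seen. We claim no priority for the special case of continuous data on strictly convex domains.}

Our first result is that uniqueness is false without (H). It fails in the unit disc for $w=M\sign(x_2^2-x_1^2)$ whenever $M>1$ (Example \ref{ex:disc}). It even fails for a $C^\infty$ datum on a simply connected $C^\infty$ domain (Theorem \ref{thm:smooth}).

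We then find the condition on $\sigma$ that should replace (H). Without any hypothesis, $\sigma$ is locally Lipschitz (Theorem \ref{thm:stress}). The orbits of $\sigma^\perp$ that stay in $\Om_1$ are chords of $\Om$, which we call \emph{slip lines}. They cut $\Om$ into \emph{cells}. A cell is \emph{free} if $|\sigma\cdot\nu|=1$ on the part of $\pa\Om$ that it borders. Two minimizers can differ only by a constant on each free cell. Conversely, if $\Om$ is simply connected and there is a free cell, then an arbitrarily small change of $w$ destroys uniqueness without changing $\sigma$ (Theorem \ref{thm:structure}). Hypothesis (H) excludes free cells, so the theorem of \cite{BF2} holds in every Lipschitz domain (Theorem \ref{thm:H}).

Finally, we give conditions that can be read off the data. The minimizer is unique if there are at most three boundary points at which $w$ is discontinuous or $\Om$ is not locally convex (Theorem \ref{thm:data}). In a convex domain, we determine exactly which finite sets of discontinuities allow non-uniqueness (Theorem \ref{thm:JS}). For continuous data on a convex domain, the unique minimizer is continuous in $\Om$ (Theorem \ref{thm:displ}).

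Several of these facts have counterparts in neighboring problems. For least gradients, Example \ref{ex:disc} corresponds to an example of Brothers \cite[Example 2.7]{MRS}, and G\'orny showed that two solutions differ only where both are locally constant \cite{G1}. The threshold of four discontinuities also appears there \cite[Example 3.11]{G2}. Here, by contrast, a minimizer is never constant on a free cell. For minimal graphs, non-uniqueness is due to Santi \cite{S} and to Baldo and Modica \cite{BM}, and our polygons are a non-strict version of those of Jenkins and Serrin \cite{JS}. The use of characteristics comes from \cite{BF1,BF2}. The regularity of $\sigma$ follows, by duality, from a known estimate for problems with a gradient constraint (see \cite{BrS,ASW} and \cite[Section 3]{HCA}). We recall its proof in the Appendix.

Sections \ref{sec:not} and \ref{sec:pb} fix the setting. Section \ref{sec:reg} deals with regularity, Section \ref{sec:un} with uniqueness, and Section \ref{sec:non} with its failure.

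\section{Notation and preliminaries}\label{sec:not}

We write $a^\perp=(-a_2,a_1)$, and $\nu$ for the outer unit normal. On curves, ``a.e.'' refers to $\HH$. Limits of measurable functions at a point are essential limits, unless they are called approximate. The trace of a $BV$ function is its approximate limit at a.e.\ boundary point; see \cite{AFP} for this and other facts on $BV$.

A bounded field $\tau$ with bounded divergence has a normal trace $\tau\cdot\nu\in L^\infty(\pa\Om)$. At a.e.\ point where $\tau$ has an approximate limit, this trace is the normal component of that limit. Set
$$\K(\Om):=\{\tau\in L^\infty(\Om;\R^2):\ \Div\tau=0,\ |\tau|\le1\}.$$
For $\tau\in\K(\Om)$ and $u\in BV(\Om)$, Anzellotti's pairing \cite{A} is a measure satisfying
\begin{equation}\label{eq:green}
|(\tau,Du)|\le|Du|,\qquad (\tau,Du)(\Om)=\int_{\pa\Om}u\,\tau\cdot\nu\,d\HH .
\end{equation}
Its absolutely continuous part has density $\tau\cdot\nabla u$, and it equals $\tau\cdot Du$ if $\tau$ is continuous. On a Lipschitz curve with normal $n$ it equals $(\tau\cdot n)(u^+-u^-)\HH$ (see \cite[Remark 3.2]{BF2}).

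On a simply connected subdomain we can write $\tau^\perp=\nabla v$. The \emph{stream function} $v$ is $1$-Lipschitz on convex subsets, and its derivative along $\pa\Om$ in the direction $\nu^\perp$ is $\tau\cdot\nu$. The next lemma is a special case of a result of Leonardi and Saracco \cite{LS}.

\begin{lemma}\label{lem:trace}
Let $\tau\in\K(\Om)$. Suppose that $\pa\Om$ has a tangent at $y$ and that the derivative of $v$ along $\pa\Om$ at $y$ is $g\in\{-1,1\}$. Then $\tau$ has the approximate limit $g\nu(y)$ at $y$. This applies at a.e.\ point where $|\tau\cdot\nu|=1$.
\end{lemma}

\begin{proof}
Let $e=g\nu^\perp(y)$. Any locally uniform limit $v_0$ of $(v(y+r\,\cdot)-v(y))/r$ as $r\to0$ is $1$-Lipschitz on the tangent half-plane, and $v_0(se)=s$ for all $s\in\R$. Hence $s-|x-se|\le v_0(x)\le|x+se|-s$. Letting $s\to\infty$ gives $v_0(x)=e\cdot x$. So $\tau^\perp(y+r\,\cdot)$ converges weakly to $e$. The convergence is strong in $L^2_{\rm loc}$ because $|\tau|\le1=|e|$.
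\end{proof}

\section{Statement of the problem}\label{sec:pb}

\subsection{Duality and the Euler--Lagrange equations}

We have $W(\xi)=\max_{|\eta|\le1}(\eta\cdot\xi-\frac12|\eta|^2)$. Thus, by \eqref{eq:green}, for all $u\in BV(\Om)$ and $\tau\in\K(\Om)$,
$$\I_w(u)\ge\mathcal D_w(\tau):=\int_{\pa\Om}w\,\tau\cdot\nu\,d\HH-\frac12\int_\Om|\tau|^2\,dx,$$
with equality if and only if
\begin{equation}\label{eq:EL}
\tau=DW(\nabla u),\qquad(\tau,Du)^s=|D^su|,\qquad(w-u)\,\tau\cdot\nu=|w-u|\ \text{ on }\pa\Om .
\end{equation}
It is known that $\I_w$ has minimizers and that $\min\I_w=\max_{\K(\Om)}\mathcal D_w$; see \cite{BeS}, or the equivalent Euler--Lagrange system in \cite[Section 3]{BF1} and \cite[Subsection 3.1]{BF2}. The stress $\sigma$ is the unique maximizer of $\mathcal D_w$. So $u$ is a minimizer if and only if \eqref{eq:EL} holds for some $\tau\in\K(\Om)$, and then $\tau=\sigma$.

For a continuous $\tau=\sigma$, the first two conditions in \eqref{eq:EL} say exactly that
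\begin{equation}\label{eq:flow}
Du=\sigma\,(\LL+\lambda)\quad\text{for a measure $\lambda\ge0$ concentrated on }\{|\sigma|=1\}.
\end{equation}
We call $(u,\sigma)$ a \emph{local solution} in an open set $D$ if $u\in BV_{\rm loc}(D)$, $\sigma\in\K(D)$ is locally Lipschitz, and \eqref{eq:flow} holds in $D$. All these conditions are preserved by the change $(u,\sigma,w)\mapsto(-u,-\sigma,-w)$.

\subsection{Singular boundary points and balanced polygons}

\begin{definition}
A point $y\in\pa\Om$ is \emph{regular} if $\Om\cap B_r(y)$ is convex for some $r>0$ and $w$ has a finite limit $w(y)$ at $y$. We denote by $\B$ the set of boundary points that are not regular. A boundary point is \emph{flat} if it is interior to a segment contained in $\pa\Om$.
\end{definition}

\begin{definition}\label{def:bal}
Let $\Om$ be convex and $B\subset\pa\Om$ finite. Let $y_1,\dots,y_n$ be distinct points of $B$, not all collinear, listed in their order along $\pa\Om$, and set $y_{n+1}=y_1$. They form a \emph{balanced polygon} if some $1$-Lipschitz function $f:\R^2\to\R$ satisfies
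$$|f(y_{i+1})-f(y_i)|=|y_{i+1}-y_i|\qquad\text{for }i=1,\dots,n.$$
We then say that $B$ carries a balanced polygon.
\end{definition}

\begin{remark}\label{rem:pitot}
This is a finite system of conditions on the numbers $f(y_i)$. The function $f$ has slope $\pm1$ on each edge. The sign changes at each true corner, since $f$ cannot have slope $1$ along a broken line. No triangle is balanced. Four points, not all collinear, form a balanced polygon if and only if
$$|y_1-y_2|+|y_3-y_4|=|y_2-y_3|+|y_4-y_1|,$$
because the Lipschitz condition on the diagonals then follows from the triangle inequality.\hfill\P
\end{remark}

\section{Regularity of the solutions}\label{sec:reg}

\subsection{Regularity of the stress}

\begin{theorem}\label{thm:stress}
The stress is locally Lipschitz in $\Om$, and $|\nabla\sigma(x)|\le C/\dist(x,\pa\Om)$ a.e., with $C$ an absolute constant.
\end{theorem}

\begin{proof}
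Let $v$ be a stream function of $\sigma$ in a ball $U\Subset\Om$. Let $\tilde v$ be $1$-Lipschitz and equal to $v$ on $\pa U$. Replacing $\sigma$ by $-(\nabla\tilde v)^\perp$ in $U$ gives an element of $\K(\Om)$ with the same normal trace on $\pa\Om$. Since $\sigma$ maximizes $\mathcal D_w$, we get $\int_U|\nabla v|^2\le\int_U|\nabla\tilde v|^2$. Now rescale and apply the lemma of the Appendix.
\end{proof}

Thus every minimizer gives a local solution. The set $\Om_1$ is closed in $\Om$. In its complement, $u$ is harmonic and $\nabla u=\sigma$.

\subsection{The characteristic flow}

Let $\Phi_t$ be the local flow of $\sigma^\perp$ in $\Om$. Each $\Phi_t$ is locally bi-Lipschitz on its open domain.

\begin{definition}
A \emph{slip line} is a maximal orbit of $\Phi$ that is contained in $\Om_1$. We denote by $\Sl$ the union of the slip lines. A \emph{cell} is a connected component of $\Om\setminus\Sl$.
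\end{definition}

A slip line is traveled at unit speed, and the locally $1$-Lipschitz stream function increases along it at unit rate. So it is straight. It is therefore an open segment with both ends on $\pa\Om$, on which $\sigma$ is a constant unit normal. Distinct slip lines are disjoint.

A point $x$ lies outside $\Sl$ if and only if $|\sigma(\Phi_t(x))|<1$ for some $t$. Hence $\Om\setminus\Sl$ is open. Each cell $P$ is invariant under the flow and contains a point where $|\sigma|<1$. The set $\pa P\cap\Om$ is invariant too, so it is a union of slip lines.

\begin{lemma}\label{lem:inv}
If $u$ is a minimizer, then $u\circ\Phi_t=u$ a.e.\ on the domain of $\Phi_t$, for every $t$.
\end{lemma}

\begin{proof}
By \eqref{eq:flow}, $\sigma^\perp\cdot Du=0$. The mollifications $u_\e=u*\eta_\e$ therefore satisfy
$$\sigma^\perp(x)\cdot\nabla u_\e(x)=\int\eta_\e(x-y)\big(\sigma^\perp(x)-\sigma^\perp(y)\big)\cdot dDu(y),$$
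which is $O(\e)$ in $L^1_{\rm loc}(\Om)$. Integrating along the flow gives $u_\e\circ\Phi_t-u_\e\to0$ in $L^1_{\rm loc}$.
\end{proof}

\subsection{Continuity of the displacement}

\begin{theorem}\label{thm:displ}
Let $u$ be a minimizer.
\begin{itemize}
\item[(i)] $u$ is locally Lipschitz in $\Om\setminus\Sl$.
\item[(ii)] Let $y$ be a regular boundary point. If $y$ is not flat, or if $y$ is an end of a slip line, then $u(x)\to w(y)$ as $x\to y$.
\item[(iii)] $u$ is continuous at every point of $\Om$, except possibly on slip lines with both ends in $\B$.
\end{itemize}
\end{theorem}

The main tool, here and later, is a comparison with an affine function of slope one. It requires no information on one flat part of the boundary.

\begin{lemma}\label{lem:cap}
Let $(u,\sigma)$ be a local solution in a bounded Lipschitz domain $D$. Assume that all truncations $\max\{-N,\min\{u,N\}\}$ belong to $BV(D)$. Let $k\in\R$ and let $e$ be a unit vector. Suppose that at a.e.\ point of $\pa D$ at least one of the following holds, in the sense of traces:
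$$\mathrm{(a)}\ \ \nu=e,\qquad\mathrm{(b)}\ \ u\le k,\qquad\mathrm{(c)}\ \ \sigma\cdot\nu=-1 .$$
Then $u(x)\le b(x):=k+e\cdot x-\inf_{y\in D}e\cdot y$ a.e.\ in $D$. In particular $u\le k+\diam D$.
\end{lemma}

\begin{proof}
Let $\zeta=\min\{(u-b)_+,1\}\in BV(D)$. By the coarea formula, $D\zeta=\theta\,D(u-b)$ for a Borel function $0\le\theta\le1$. Moreover $D(u-b)=(\sigma-e)\LL+\sigma\lambda$. Green's formula gives
$$\int_D\theta\,|\sigma-e|^2\,dx+\frac12\int_D\theta\,|\sigma-e|^2\,d\lambda=\int_{\pa D}\zeta\,(\sigma\cdot\nu-e\cdot\nu)\,d\HH .$$
The last integrand is nonpositive in each of the cases (a), (b), (c). So all three integrands vanish. The first two give $D\zeta=e\,\theta\lambda$. The third gives $\nu=\pm e$ at a.e.\ boundary point where $\zeta>0$. Hence the extension of $\zeta$ by zero has zero derivative in the direction $e^\perp$ in all of $\R^2$. Since it has compact support, it vanishes.
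\end{proof}

If $u$ is a minimizer and $D\subset\Om$, the last condition in \eqref{eq:EL} shows that
\begin{equation}\label{eq:bc}
\text{(b) or (c) holds at a.e.\ point of $\pa D\cap\pa\Om$ where }w\le k .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:displ}]
(i) If $x\notin\Sl$, some $\Phi_t$ maps a neighborhood of $x$ into a ball where $|\sigma|<1$. In that ball $u$ is $1$-Lipschitz. Apply Lemma \ref{lem:inv}.

(ii) By symmetry it suffices to prove that $\limsup_{x\to y}u(x)\le w(y)$. Fix $k>w(y)$. Take $r$ so small that $K=\Om\cap B_r(y)$ is convex and $w\le k$ on $\pa\Om\cap B_r(y)$. Recall that an extreme point of a compact convex set lies in open half-planes that cut off caps of arbitrarily small diameter.

If $y$ is not flat, it is an extreme point of $\overline K$. Let $D$ be a small cap of $K$ at $y$. Then (a) holds on the base of $D$ and \eqref{eq:bc} applies on the rest of $\pa D$. So $u\le k+\diam D$ near $y$, and the claim follows.

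Suppose now that a slip line $L$ ends at $y$. For small $r$ it splits $K$ into convex sets $K^\pm$, with $\sigma$ pointing into $K^+$. The point $y$ is extreme in the closure of each. For caps of $K^+$, condition (c) holds on $L$. The argument above then gives $\limsup u\le w(y)$ within $K^+$. By \eqref{eq:flow}, the traces on $L$ satisfy $u^-\le u^+$. So (b) holds on $L$ for small caps of $K^-$, and the same bound follows within $K^-$.

(iii) By (i), we may assume that $x$ lies on a slip line with a regular end $y$. Given a neighborhood of $y$, some $\Phi_t$ maps a neighborhood of $x$ into it. By (ii) and Lemma \ref{lem:inv}, $u$ has the limit $w(y)$ at $x$.
\end{proof}

\section{Uniqueness for Dirichlet boundary conditions}\label{sec:un}

\subsection{The set of minimizers}

\begin{definition}
A cell $P$ is \emph{free} if $|\sigma\cdot\nu|=1$ at a.e.\ point of $\pa\Om$ at which $P$ has positive upper Lebesgue density.
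\end{definition}

Like (H), this notion depends only on the stress.

\begin{theorem}\label{thm:structure}
Let $\Om$ be a bounded Lipschitz domain and $w\in L^1(\pa\Om)$.
\begin{itemize}
\item[(i)] The difference of two minimizers is constant on each free cell and vanishes a.e.\ outside the free cells. In particular, the minimizer is unique if there is no free cell.
\item[(ii)] Suppose that $\Om$ is simply connected and that there is a free cell. Then for every $\e>0$ there is a datum $w'$, with $|w'-w|\le\e$, that has the same stress as $w$ and infinitely many minimizers.
\end{itemize}
\end{theorem}

\begin{proof}
Let $u_1,u_2$ be minimizers and $z=u_2-u_1$. By \eqref{eq:EL},
\begin{equation}\label{eq:zb}
|\sigma\cdot\nu|=1\quad\text{a.e.\ on }\pa\Om\cap\{z\ne0\}.
\end{equation}

\textsf{Step 1: The cells.} The function $z$ is locally constant in $\{|\sigma|<1\}$. By Lemma \ref{lem:inv} it is locally constant in $\Om\setminus\Sl$, hence constant on each cell $P$. This constant is the trace of $z$ at a.e.\ boundary point where $P$ has positive upper density. If it is not zero, $P$ is free by \eqref{eq:zb}.

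\medskip
\textsf{Step 2: The slip lines.} We show that $z=0$ a.e.\ on $\Sl$ near any $x_0\in\Sl$. For $|s|$ small set $x(s)=x_0+s\sigma(x_0)$ and $e(s)=\sigma^\perp(x(s))$. The segment $x(\cdot)$ is transversal to the flow, so $(s,t)\mapsto\Phi_t(x(s))$ is locally bi-Lipschitz. By Lemma \ref{lem:inv}, $z(\Phi_t(x(s)))=Z(s)$ for a.e.\ $(s,t)$, for some measurable function $Z$. For $s\in A:=\{s:x(s)\in\Sl\}$, the slip line through $x(s)$ is
$$\{x(s)+te(s):\ a(s)<t<b(s)\}.$$

Suppose that $Z\neq0$ on a subset of $A$ of positive measure. By the theorems of Lusin and Whitney, there is a compact set $A'\subset A$ of positive measure on which $Z,a,b$ are continuous, $Z\neq0$, and $e$ agrees with a $C^1$ map $\tilde e$. Set $\Psi(s,t)=x(s)+t\tilde e(s)$ and let $s_0$ be a density point of $A'$. The Jacobian of $\Psi$ at $(s_0,t)$ is affine in $t$ and nonzero at $t=0$. So it is nonzero at one of the two ends, say at $t=b(s_0)$.

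Let $q$ be the first component of the local inverse of $\Psi$ at $(s_0,b(s_0))$. For $s\in A'$ near $s_0$, the point $y(s)=\Psi(s,b(s))$ lies on $\pa\Om$ and $q(y(s))=s$. The restriction of $q$ to $\pa\Om$ maps null sets to null sets. By the area formula, it also maps the set where its tangential derivative vanishes to a null set. So we can choose a density point $s$ of $A'$ such that, at $y=y(s)$:
\begin{itemize}
\item $\pa\Om$ has a tangent, and this tangent is not parallel to $e(s)$;
\item the trace of $z$ is its approximate limit, and if this trace is nonzero then $\sigma$ has the approximate limit $\pm\nu(y)$.
\end{itemize}
The second property holds a.e.\ on $\pa\Om$ by \eqref{eq:zb} and Lemma \ref{lem:trace}.

The first property gives $|y(s')-y|\le C|s'-s|$, hence $|b(s')-b(s)|\le C|s'-s|$, for $s'\in A'$ near $s$. Thus the slip lines with parameters $s'\in A'$ near $s$ fill a set of positive density at $y$. Along this set, $z$ tends to $Z(s)\ne0$ and $\sigma$ tends to $\sigma(x(s))$. The second property now gives $\sigma(x(s))=\pm\nu(y)$, which contradicts the first. This proves (i).

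\medskip
\textsf{Step 3: The converse.} Let $\Om$ be simply connected and $P$ a free cell. Every slip line cuts $\Om$ into two Jordan domains. A segment in $\Om$ transversal to the flow crosses each slip line at most once, so it meets $P$ in an interval. By invariance, $P$ contains a one-sided neighborhood of each point of $\pa P\cap\Om$.

For a slip line $L\subset\pa P$, let $\Om_L$ be the component of $\Om\setminus L$ that does not contain $P$. Let $\Gamma_L$ be the open arc of $\pa\Om$ that bounds $\Om_L$. The sets $P$ and $L\cup\Om_L$ are pairwise disjoint. Their union is open and closed in $\Om$, hence equal to $\Om$. The arcs $\Gamma_L$ are disjoint, so
$$\sum_L\HH(L)\le\sum_L\HH(\Gamma_L)\le\HH(\pa\Om).$$
Set $g_L=1$ if $\sigma$ points into $\Om_L$ on $L$, and $g_L=-1$ otherwise. The series $h:=\sum_Lg_L\chi_{\Om_L}$ and $\chi_P=1-\sum_L\chi_{\Om_L}$ converge in $BV(\Om)$. So on $\Gamma_P:=\pa\Om\setminus\bigcup_L\Gamma_L$ the traces of $h$ and $\chi_P$ are $0$ and $1$. As $P$ is free, $|\sigma\cdot\nu|=1$ a.e.\ on $\Gamma_P$.

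Define $w'=w+\e g_L$ on $\Gamma_L$ and $w'=w+\e\,\sigma\cdot\nu$ on $\Gamma_P$. For $|c|\le\e$, the function $u_c=u_1+\e h+c\chi_P$ satisfies
$$Du_c=Du_1+\sigma\sum_L(\e-cg_L)\,\HH\res L ,$$
so \eqref{eq:flow} holds for $u_c$. Also $w'-u_c=w-u_1$ on each $\Gamma_L$, and $w'-u_c=w-u_1+\e\,\sigma\cdot\nu-c$ on $\Gamma_P$. Thus $(u_c,\sigma)$ satisfies \eqref{eq:EL} for the datum $w'$.
\end{proof}

\subsection{When the saturation set is convex}

\begin{theorem}\label{thm:H}
Every free cell lies in the closed convex hull of $\Om_1$. Consequently, under {\rm(H)} the minimizer is unique, in any bounded Lipschitz domain.
\end{theorem}

\begin{proof}
We use an identity of Pohozaev type. Let $\ell$ be an affine function with unit gradient $e$ such that $H=\{\ell>0\}$ does not meet $\Om_1$. Let $P$ be a free cell. In $\Om\cap H$, the function $\chi_P$ is locally constant and $\sigma$ is the gradient of a harmonic function. So the bounded field
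$$\Theta=\chi_P\,\ell_+\Big(\tfrac12(1+|\sigma|^2)\,e-(\sigma\cdot e)\,\sigma\Big)$$
is locally Lipschitz in $\Om$, and
$$\Div\Theta=\chi_{P\cap H}\Big(\tfrac12(1+|\sigma|^2)-(\sigma\cdot e)^2\Big)\ge\tfrac12\chi_{P\cap H}\,(1-|\sigma|^2).$$
Near a point $y\in\pa\Om\cap H$, the function $\chi_P$ is constant in $\Om$. Where it equals $1$, Lemma \ref{lem:trace} shows that $\Theta$ has the approximate limit $\ell(y)(e-(\nu\cdot e)\nu)$ for a.e.\ $y$. This vector is tangent to $\pa\Om$. At all other boundary points $\Theta$ tends to $0$. Hence $\int_\Om\Div\Theta\,dx=0$. Since $|\sigma|<1$ in $\Om\cap H$, this forces $P\cap H=\emptyset$, which proves the first claim.

If $\Om_1$ is convex then, being closed in $\Om$, it contains every free cell. But each cell contains a point where $|\sigma|<1$. So there is no free cell, and Theorem \ref{thm:structure} applies.
\end{proof}

\subsection{When the data have finitely many singular points}

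\begin{theorem}\label{thm:data}
The minimizer is unique in each of the following cases:
\begin{itemize}
\item[(i)] $\B$ has at most three points;
\item[(ii)] $\Om$ is convex, and $\B$ is finite and carries no balanced polygon.
\end{itemize}
\end{theorem}

Case (i) covers, for instance, continuous data on any convex domain, or on any polygon with at most three reentrant corners.

\begin{proof}
Let $\B$ be finite and let $u_1\neq u_2$ be minimizers. By Theorem \ref{thm:structure} we may assume that $u_2-u_1=c>0$ on a free cell $P$.

\medskip
\textsf{Step 1: $\pa P$ is a finite union of segments with ends in $\B$.} At a point of $\overline P$, the functions $u_1$ and $u_2$ cannot have the same limit. By Theorem \ref{thm:displ}(ii), each point of $\Gamma:=(\pa P\cap\pa\Om)\setminus\B$ is therefore flat, and is not an end of a slip line.

So the slip lines in $\pa P$ have both ends in $\B$, and there are finitely many of them. For $y\in\Gamma$ and $r$ small, the half-disc $\Om\cap B_r(y)$ misses these lines and meets $P$, so it lies in $P$. Hence $\Gamma$ is open and closed in $\pa\Om\setminus\B$. Each component of $\Gamma$ is locally straight, so it is an open segment with ends in $\B$.

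\medskip
\textsf{Step 2: The normal stress is a constant $\pm1$ on each of these segments.} This is clear on slip lines. Let $S$ be a component of $\Gamma$, and consider the minimizer $u=(u_1+u_2)/2$. By \eqref{eq:EL} and \eqref{eq:zb}, at a.e.\ point of $S$,
\begin{equation}\label{eq:alt}
\text{either}\quad\sigma\cdot\nu=1,\ \ u\le w-\tfrac c2,\qquad\text{or}\quad\sigma\cdot\nu=-1,\ \ u\ge w+\tfrac c2 .
\end{equation}
Let $J\Subset S$ be an interval around $y\in S$, of length less than $c/8$, on which $|w-w(y)|\le c/8$. Set $k=w(y)+c/8$.

Suppose that the first alternative holds on a subset of $J$ of positive length. Then there is a point $p\in J$ such that $u<k$ on the normal segment $]p,p-\delta\nu]$ for small $\delta>0$. Let $D$ be the triangle whose vertices are $p$, $p-\delta\nu$ and either end of $J$. Lemma \ref{lem:cap} applies, with (a) on the hypotenuse, (b) on the normal leg, and \eqref{eq:bc} on $J$. For small $\delta$ it gives $u\le k+c/8=w(y)+c/4$ a.e.\ on $J$. The second alternative would require $u\ge w(y)+3c/8$, so it does not occur on $J$. Hence $\sigma\cdot\nu$ is locally constant on $S$, and thus constant.

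\medskip
\textsf{Step 3: Conclusion.} In case (i), Step 1 forces $P$ to be a nondegenerate triangle with vertices in $\B$. The flux of $\sigma$ through $\pa P$ is zero. By Step 2, a signed sum of the three side lengths then vanishes, which is impossible.

In case (ii), $P$ is obtained by cutting a convex set along finitely many chords, so it is convex. The stream function is $1$-Lipschitz on $\overline\Om$. By Step 2 it has slope $\pm1$ between consecutive points of $\B\cap\pa P$. These points form a balanced polygon, a contradiction.
\end{proof}

\section{Non-uniqueness for Dirichlet boundary conditions}\label{sec:non}

\subsection{Convex domains}

We begin with the simplest example. It shows that (H) cannot be removed from Theorem \ref{thm:H}, and that the number three in Theorem \ref{thm:data} is optimal.

\begin{example}\label{ex:disc}
Let $\Om$ be the unit disc and $w=M\sign(x_2^2-x_1^2)$ with $M>1$. Set $a=1/\sqrt2$ and $Q=(-a,a)^2$. The datum is odd under the reflections in the two diagonals of $Q$. Since $\I_w$ is convex, averaging gives a minimizer $u$ with the same symmetry.

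Let $T=\{|x_1|<x_2<a\}$. On the slanted sides of $T$, the outer trace of $u$ is the opposite of the inner trace. Where the inner trace is positive, \eqref{eq:flow} therefore gives $\sigma\cdot\nu=-1$. Lemma \ref{lem:cap} with $k=0$ and $e=(0,1)$ yields $u\le x_2$ in $T$. Next apply the lemma to $-u$ in $\Om\cap\{x_2>a\}$, with $k=-M$ and $e=(0,-1)$. It yields $u\ge M-1+x_2$ there.

So $u$ jumps up by at least $M-1$ when one leaves $Q$ through a horizontal side. By symmetry it jumps down by at least $M-1$ through a vertical side. Let $|c|\le M-1$. Adding $c\chi_Q$ to $u$ changes the size of these jumps by $-c$ on two sides and by $c$ on the other two. The energy is unchanged, so \emph{all the functions $u+c\chi_Q$ with $|c|\le M-1$ are minimizers}. By Theorem \ref{thm:displ}(ii), they all have trace $w$.\hfill\P
\end{example}

In general, the condition in Theorem \ref{thm:data}(ii) is exact.

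\begin{theorem}\label{thm:JS}
Let $\Om$ be convex and let $B\subset\pa\Om$ be finite. The minimizer is unique for every $w\in L^1(\pa\Om)$ that is continuous on $\pa\Om\setminus B$ if and only if $B$ carries no balanced polygon.
\end{theorem}

\begin{proof}
Sufficiency is Theorem \ref{thm:data}(ii). Suppose that $B$ carries a balanced polygon. Choose one of least area, with interior $\Pi$ and function $f$. Let $g=\pm1$ be the derivative of $f$ along $\pa\Pi$ in the direction $\nu^\perp$. Call \emph{sides} the maximal segments of $\pa\Pi$ on which $g$ is constant. By Remark \ref{rem:pitot} they are alternately positive and negative, and there are at least four. We claim that
\begin{equation}\label{eq:strict}
|f(a)-f(b)|<|a-b|\qquad\text{for distinct }a,b\in\pa\Pi\text{ with }]a,b[\,\subset\Pi .
\end{equation}
Suppose that equality holds. Then $a$ and $b$ are among the points $y_i$, since otherwise $f$ would have slope $1$ along a broken line. So $[a,b]$ splits $\Pi$ into two smaller balanced polygons, a contradiction.

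\medskip
\textsf{Step 1: A local solution in $\Pi$ with $\sigma\cdot\nu=g$.} Let $u_M$ and $\sigma_M$ be a minimizer and the stress in $\Pi$ for the datum $Mg$. The field $-(\nabla f)^\perp\in\K(\Pi)$ has normal trace $g$. Comparing it with $\sigma_M$ in the dual problem gives
$$M\int_{\pa\Pi}(1-g\,\sigma_M\cdot\nu)\,d\HH\le\tfrac12\LL(\Pi).$$
So $\sigma_M\cdot\nu\to g$ in $L^1$ as $M\to\infty$. By Theorem \ref{thm:stress}, a subsequence of $\sigma_M$ converges locally uniformly to some $\sigma\in\K(\Pi)$. This field satisfies the same gradient bound, and $\sigma\cdot\nu=g$. Its stream function equals $f$ on $\pa\Pi$ up to a constant. By \eqref{eq:strict}, $\sigma$ has no slip line.

Thus for each $x\in\Pi$ there is a time $t$ with $|\sigma(\Phi_t(x))|<1$. For large $M$, the time-$t$ flows of $\sigma_M^\perp$ are uniformly Lipschitz on a fixed neighborhood of $x$, and they map it into a fixed ball where $|\sigma_M|<1$. By Lemma \ref{lem:inv}, the functions $u_M$ are uniformly Lipschitz on that neighborhood. The densities of the measures $\lambda_M$ in \eqref{eq:flow} are then uniformly bounded there. Fix $x_0\in\Pi$. Along a subsequence, $u_M-u_M(x_0)$ converges locally uniformly to a locally Lipschitz function $u$. Passing to the limit in \eqref{eq:flow} and in $(1-|\sigma_M|)\lambda_M=0$ shows that $(u,\sigma)$ is a local solution.

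\medskip
\textsf{Step 2: $u$ is bounded.} The truncation $u^N$ of $u$ at height $N$ satisfies $|\nabla u^N|\le\sigma\cdot\nabla u^N+1$. Integrating over smaller homothetic copies of $\Pi$ gives $\int_\Pi|\nabla u^N|\le N\HH(\pa\Pi)+\LL(\Pi)$. So $u^N\in BV(\Pi)$.

Let $m$ be the midpoint of a negative side. By Lemma \ref{lem:trace} and the gradient bound, $\sigma(x)\to-\nu(m)$ as $x\to m$ nontangentially. By \eqref{eq:flow}, $u$ decreases along $[x_0,m[$ near $m$. Hence there is $k\in\R$ such that $u\le k$ on all these segments. They cut $\Pi$ into polygons, each of which has exactly one positive side. Lemma \ref{lem:cap} applies in each polygon, with (a) on the positive side, (b) on the two segments, and (c) on the two halves of negative sides. So $u$ is bounded above. By symmetry it is bounded below.

\medskip
\textsf{Step 3: Extension to $\Om$.} Let $M_0=\sup_\Pi|u|+1$. On a side contained in $\pa\Om$, set $w=gM_0$. Any other side $S$ cuts off a cap of $\Om$. With $\nu_S$ the outer normal to $\Pi$ on $S$ and $y_S\in S$, set in that cap
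$$\sigma=g\nu_S,\qquad u(x)=g\big(M_0+\nu_S\cdot(x-y_S)\big),$$
and let $w=u$ on its boundary arc. Then $w$ is bounded and continuous off $B$. The normal traces match across the sides, so $\sigma\in\K(\Om)$. For $|c|\le1$, the outward jump of $u+c\chi_\Pi$ across each side has the sign of $g=\sigma\cdot\nu$. So \eqref{eq:EL} holds, and all these functions are minimizers.
\end{proof}

\subsection{Smooth domains and smooth data}

Without convexity of the domain, smoothness does not restore uniqueness.

\begin{theorem}\label{thm:smooth}
There are a bounded simply connected domain $\Om$ of class $C^\infty$ and a datum $w\in C^\infty(\pa\Om)$ for which $\I_w$ has infinitely many minimizers.
\end{theorem}

We build a free cell by the hodograph method, a classical tool in anti-plane plasticity \cite{HM}. We then attach four flaps to it; see Figure \ref{fig}.

\begin{figure}[htbp]
\begin{tikzpicture}[scale=1.1]
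\foreach \a in {0,90,180,270}{\begin{scope}[rotate=\a]
\draw[thick] (1,1.3) to[out=-90,in=0] (0.7,1) to[out=180,in=0] (-0.6,1.6)
 -- (-2,1.6) to[out=180,in=180] (-2,1) -- (-1.3,1);
\draw[dashed] (-1.3,1)--(0.7,1);
\end{scope}}
\node at (0,0) {$P$};
\node at (-1.1,1.3) {$O$};
\node at (-0.2,0.8) {\small$L_0$};
\node at (-1.7,0.8) {\small$S_0$};
\node at (0.78,1.27) {\small$\Gamma$};
\node at (-0.6,1.8) {\small$\Lambda$};
\end{tikzpicture}
\caption{The domain of Theorem \ref{thm:smooth} and its free cell (not to scale).}\label{fig}
\end{figure}

\begin{proof}
We identify $\R^2$ with $\mathbb C$.

\medskip
\textsf{Step 1: The cell.} For a small $r>0$, let $\Gamma$ be a smooth arc from $1-r+i$ to $1+i(1+r)$, of length less than $1/4$, whose unit tangent turns from $1$ to $i$. We take its curvature positive, except at the two ends, where it vanishes to infinite order. Parametrize $\Gamma$ by the tangent angle as $Y(\alpha)$, $0\le\alpha\le\pi/2$. Then
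$$Y'(\alpha)=R(\alpha)e^{i\alpha},\qquad R>0,\qquad\int_0^{\pi/2}R\,d\alpha<\tfrac14 .$$
Let $L_0=[-1-r+i,\,1-r+i]$. The four curves $(-i)^j(L_0\cup\Gamma)$ form a clockwise Jordan curve. Let $P$ be its interior.

Extend $Y$ from $(0,\pi/2)$ by $Y(\alpha+\pi/2)=-iY(\alpha)$. Then $dY=e^{i\alpha}\,dm$, where the real measure $m$ equals $2\delta_0+R\,d\alpha$ on $[0,\pi/2)$ and changes sign under translation by $\pi/2$. Its Fourier coefficients $m_k$ vanish unless $k\equiv2\pmod 4$, in which case
$$m_k=\frac2\pi\Big(2+\int_0^{\pi/2}e^{-ik\beta}R(\beta)\,d\beta\Big).$$
The coefficient of $e^{i(k+1)\alpha}$ in $Y$ is $m_k/(i(k+1))$ for these $k$, and $Y$ has no other modes.

From now on, sums run over $k=2,6,10,\dots$ Set
$$F(\zeta)=\sum\frac{2i\,\overline{m_k}}{k^2-1}\,\zeta^{k-1},\qquad G(\zeta)=\sum\frac{2\,\overline{m_k}}{k(k+1)}\,\zeta^k,\qquad\rho(\alpha)=2\re\sum\frac{m_ke^{ik\alpha}}{i(k+1)} .$$
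The $m_k$ are bounded. So $F$ and $G$ are holomorphic in the unit disc $\mathbb D$ and continuous on $\overline{\mathbb D}$, and their derivatives lie in the Hardy space $H^2$. Put $X(\alpha)=F(e^{-i\alpha})$ and $U(\alpha)=\re G(e^{-i\alpha})$. Comparing Fourier coefficients gives
\begin{equation}\label{eq:hodo}
G'=-i\zeta F',\qquad X=Y-\rho\,e^{i\alpha},\qquad U'=-\rho .
\end{equation}
Also $F(-i\zeta)=-iF(\zeta)$ and $G(-i\zeta)=-G(\zeta)$.

\medskip
\textsf{Step 2: $\rho$ is positive on $(0,\pi/2)$.} We have
$$\frac\pi4\rho(\alpha)=2\kappa(\alpha)+\int_0^{\pi/2}\kappa(\alpha-\beta)R(\beta)\,d\beta,$$
where
$$\kappa(\alpha)=\sum\frac{\sin k\alpha}{k+1}=\frac\pi8\sign(\sin2\alpha)-\sum\frac{\sin k\alpha}{k(k+1)} .$$
Since $\sum\frac1{k(k+1)}\le\frac16+\frac1{16}<\frac14$, we get $|\kappa|<1$ everywhere and $\kappa>\frac18$ on $(0,\pi/2)$. So $\rho$ extends from $(0,\pi/2)$ to a positive continuous function on $[0,\pi/2]$.

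\medskip
\textsf{Step 3: An elastic core and four fans tile $P$.} Define
$$\Psi(\alpha,t)=Y(\alpha)-te^{i\alpha}\quad\text{on}\quad V=\{0<\alpha<\pi/2,\ 0<t<\rho(\alpha)\}.$$
Its Jacobian is $-t<0$. Let $\gamma$ be the image of the positively oriented boundary of $V$. By \eqref{eq:hodo}, $\gamma$ runs from $X(0)$ along $L_0$ to $\Gamma$, then along $\Gamma$, then along $-iL_0$ to $X(\pi/2)$, and back along $X$. Hence the clockwise curve $\pa P$ is the sum of the closed curve $X$ and the four cycles $(-i)^j\gamma$.

These curves have finite length. At a point off them, the winding number of $X$ is minus the number of preimages under $F$. That of $\gamma$ is minus the number of preimages under $\Psi$. So the total number of preimages under the five maps $F$ and $(-i)^j\Psi$ equals $\chi_P$ almost everywhere. All five maps are open. They are therefore injective, and their images are disjoint subsets of $P$ that cover it up to a null set.

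\medskip
\textsf{Step 4: The solution in $P$.} Set
$$u=\re G(\zeta),\ \ \sigma=i\bar\zeta\ \text{ at }F(\zeta),\qquad u=U(\alpha),\ \ \sigma=ie^{i\alpha}\ \text{ at }\Psi(\alpha,t).$$
Extend these fields to the other three fans by the rule
\begin{equation}\label{eq:sym}
u(-ix)=-u(x),\qquad\sigma(-ix)=i\sigma(x),
\end{equation}
which already holds in $F(\mathbb D)$.

In $F(\mathbb D)$, the function $u$ is harmonic, $\nabla u=\sigma$ by \eqref{eq:hodo}, and $|\sigma|<1$. In $\Psi(V)$ we have $\nabla\alpha=-\sigma/t$. Hence $\Div\sigma=0$ there, and $\nabla u=(\rho/t)\sigma$ with $\rho/t>1$. Moreover $\int_{\Psi(V)}|\nabla u|=\int_0^{\pi/2}\rho^2\,d\alpha<\infty$. So $u$ is bounded and $\sigma=DW(\nabla u)$ a.e.\ in $P$.

For $\varphi\in C_c^\infty(\R^2)$, pull back the forms $\varphi u\,dx_j$ and $\varphi\,\sigma^\perp\cdot dx$ to the five parameter domains, apply Stokes' formula, and add. The terms along $X$ cancel, because both definitions of $u$ and $\sigma$ agree there. It follows that $u\in W^{1,1}(P)$, that $u\chi_P\in BV(\R^2)$, and that $\Div\sigma=0$ in $P$. The remaining terms show that $\sigma\cdot\nu=(-1)^j$ on $(-i)^j(L_0\cup\Gamma)$.

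\medskip
\textsf{Step 5: The flaps.} Let $S_0=[-2+i,\,-1-r+i]$. Join $1-r+i$ to $-2+i$ by a simple arc $\Lambda$ in $\{x_1<1-r,\ x_2>1\}$, in such a way that $\Gamma\cup\Lambda\cup S_0$ is a $C^\infty$ curve. Let $O$ be the domain bounded by $\Lambda\cup S_0\cup L_0$. The four sets $(-i)^jO$ have disjoint closures and do not meet $P$. Let $\Om$ be the interior of $\overline P\cup\bigcup_j(-i)^j\overline O$. Its boundary is the Jordan curve $\bigcup_j(-i)^j(\Gamma\cup\Lambda\cup S_0)$. This curve is smooth, since $i\Gamma$ continues $S_0$ with contact of infinite order.

Let $M=\sup_P|u|+1$. In $O$ set $u=M+x_2-1$ and $\sigma=i$, and use \eqref{eq:sym} in the other flaps. The normal traces match on $L_0$, so $\sigma\in\K(\Om)$. Set $w=M$ on $\Gamma$ and $w=M+x_2-1$ on $\Lambda$. On $S_0$, let $w$ decrease smoothly from the value $M$ near $-2+i$ to the value $-M$ near $-1-r+i$. Extend it by $w(-ix)=-w(x)$. Then $w\in C^\infty(\pa\Om)$, because $x_2-1$ vanishes to infinite order at both ends of $\Lambda$.

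For $|c|\le1$ let $u_c=u+c\chi_P$. We check the remaining conditions in \eqref{eq:EL}.
\begin{itemize}
\item Across $L_0$, the function $u_c$ increases in the direction of the unit normal $\sigma=i$.
\item On $\Gamma$, we have $\sigma\cdot\nu=1$ and $w\ge u_c$.
\item On $\Lambda$, we have $w=u_c$.
\item On $S_0$, we have $\sigma\cdot\nu=-1$ and $w\le M=u_c$.
\end{itemize}
The rotated curves are handled by symmetry. So every $u_c$ is a minimizer.
\end{proof}

\begin{remark}
In this example $\operatorname{curl}\sigma$ vanishes in the core and has modulus $1/t\ge1/\max\rho$ in the fans. So the Lipschitz regularity in Theorem \ref{thm:stress} cannot be improved to $C^1$, even for smooth data. By Theorem \ref{thm:H}, hypothesis (H) fails in all the examples of this section.\hfill\P
\end{remark}

\section*{Appendix}

The following estimate is known; see \cite{ASW} and \cite[Section 3]{HCA}. The reduction to an obstacle problem goes back to Brezis and Sibony \cite{BrS}. We include a proof for completeness.

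\begin{lemma*}
Let $v$ minimize $\int_{B_1}|\nabla v|^2$ among the $1$-Lipschitz functions with the same values on $\pa B_1$. Then $v\in C^{1,1}(B_{1/4})$ and $|D^2v|\le C$ there, with $C$ an absolute constant.
\end{lemma*}

\begin{proof}
\textsf{Step 1: A double obstacle problem.} Extend $v$ to a $1$-Lipschitz function on $\R^2$ and set
$$\psi^+(x)=\inf_{y\notin B_1}\big(v(y)+|x-y|\big),\qquad\psi^-(x)=\sup_{y\notin B_1}\big(v(y)-|x-y|\big).$$
These functions are $1$-Lipschitz and equal $v$ outside $B_1$, and $\psi^-\le v\le\psi^+$. For $x\in B_1$ the extrema are attained on $\pa B_1$. Let $\hat v$ minimize the Dirichlet integral among the $H^1_{\rm loc}$ functions between $\psi^-$ and $\psi^+$.

For $h\in\R^2$, the function $\hat v_h=\hat v(\cdot+h)-|h|$ solves the same problem with the obstacles $\psi^\pm(\cdot+h)-|h|\le\psi^\pm$. The functions $\max\{\hat v,\hat v_h\}$ and $\min\{\hat v,\hat v_h\}$ are admissible for the first and the second problem respectively. On a large ball, they have the same total energy as $\hat v$ and $\hat v_h$. By uniqueness, $\hat v_h\le\hat v$. So $\hat v$ is $1$-Lipschitz, and therefore $\hat v=v$.

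\medskip
\textsf{Step 2: The estimate.} By Step 1, $v$ is superharmonic in $\{v<\psi^+\}$ and subharmonic in $\{v>\psi^-\}$. At a point where $v=\psi^+$ (resp.\ $v=\psi^-$), it is touched from above (resp.\ below) by a cone with vertex on $\pa B_1$. In $B_{7/8}$, the Hessian and the Laplacian of such a cone are bounded by $8$. Hence $|\Delta v|\le8$ in $B_{7/8}$ in the viscosity sense, and so in the sense of distributions. In particular $v\in W^{2,q}_{\rm loc}(B_{7/8})$ for all $q<\infty$.

Let $x_1\in B_{1/2}$ be a contact point, say with $\psi^+$, and let $\ell$ be the tangent affine function of $v$ at $x_1$. Then $v-\ell\le4|x-x_1|^2$ in $B_{7/8}$. For $r\le1/8$, apply Harnack's inequality to $16r^2-(v-\ell)$ in $B_{2r}(x_1)$. It gives
$$|v-\ell|\le Cr^2\quad\text{in }B_r(x_1).$$
This bounds $D^2v$ at a.e.\ contact point in $B_{1/4}$.

Now let $x\in B_{1/4}$ be at distance $d>0$ from the contact set, so that $v$ is harmonic in $B_d(x)$. If $d<1/16$, apply the interior estimate for harmonic functions to $v-\ell$, with $x_1$ a nearest contact point and $r=2d$. If $d\ge1/16$, apply it to $v$, using $|\nabla v|\le1$. In both cases $|D^2v(x)|\le C$.
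\end{proof}

\begin{thebibliography}{MRS}

\bibitem[AFP]{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem[ASW]{ASW} J. Andersson, H. Shahgholian, G. S. Weiss, Double obstacle problems with obstacles given by non-$C^2$ Hamilton--Jacobi equations, \emph{Arch. Ration. Mech. Anal.} 206 (2012); arXiv:1201.4825.

\bibitem[A]{A} G. Anzellotti, Pairings between measures and bounded functions and compensated compactness, \emph{Ann. Mat. Pura Appl.} 135 (1983).

\bibitem[BF1]{BF1} J.-F. Babadjian, G. A. Francfort, Continuity equation and characteristic flow for scalar Hencky plasticity, \emph{Comm. Pure Appl. Math.} 76 (2023); arXiv:2005.07612.

\bibitem[BF2]{BF2} J.-F. Babadjian, G. A. Francfort, Uniqueness, regularity and characteristic flow for a non strictly convex singular variational problem, arXiv:2312.01849.

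\bibitem[BM]{BM} S. Baldo, L. Modica, Non uniqueness of minimal graphs, \emph{Indiana Univ. Math. J.} 40 (1991).

\bibitem[BeS]{BeS} L. Beck, T. Schmidt, Convex duality and uniqueness for BV-minimizers, \emph{J. Funct. Anal.} 268 (2015).

\bibitem[BrS]{BrS} H. Brezis, M. Sibony, \'Equivalence de deux in\'equations variationnelles et applications, \emph{Arch. Rational Mech. Anal.} 41 (1971).

\bibitem[G1]{G1} W. G\'orny, (Non)uniqueness of minimizers in the least gradient problem, arXiv:1709.02185.

\bibitem[G2]{G2} W. G\'orny, Existence of minimisers in the least gradient problem for general boundary data, arXiv:1811.11138.

\bibitem[HCA]{HCA} A. Huber, R. Chipot, J. Anderson, Regularity in gradient constraint problem and thin film micromagnetics, arXiv:1703.01953.

\bibitem[HM]{HM} J. A. H. Hult, F. A. McClintock, Elastic-plastic stress and strain distribution around sharp notches under repeated shear, \emph{Proc. 9th Int. Congr. Appl. Mech.}, vol. 8 (1957).

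\bibitem[JS]{JS} H. Jenkins, J. Serrin, Variational problems of minimal surface type II. Boundary value problems for the minimal surface equation, \emph{Arch. Rational Mech. Anal.} 21 (1966).

\bibitem[LS]{LS} G. P. Leonardi, G. Saracco, Rigidity and trace properties of divergence-measure vector fields, arXiv:1708.01393.

\bibitem[L]{L} B. Lledos, A uniqueness result for a translation invariant problem in the calculus of variations, \emph{J. Convex Anal.} 31 (2024), 121--130.

\bibitem[LM]{LM} L. Lussardi, E. Mascolo, A uniqueness result for a class of non strictly convex variational problems, \emph{J. Math. Anal. Appl.} 446 (2017), 1687--1694.

\bibitem[MRS]{MRS} J. M. Maz\'on, J. D. Rossi, S. Segura de Le\'on, Functions of least gradient and 1-harmonic functions, \emph{Indiana Univ. Math. J.} 63 (2014).

\bibitem[M]{M} D. Meyer, On the attainment of boundary data in variational problems with linear growth, arXiv:2510.01515.

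\bibitem[S]{S} E. Santi, Sul problema al contorno per l'equazione delle superfici di area minima su domini limitati qualunque, \emph{Ann. Univ. Ferrara} 17 (1972).

\end{thebibliography}

\end{document}
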